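\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\def\R{\mathbb R}
\def\G{\mathbb G}
\def\M{\mathbb M}
\def\U{\mathbb U}
\def\MM{\widetilde{\mathbb M}}
\def\OA{\Omega_*}
\def\wU{\widetilde U}
\def\cS{\mathcal S}
\def\cD{\mathcal D}
\def\Ex{\mathrm{Exp}}
\def\Cut{\mathrm{Cut}_o}
\def\CL{\mathrm{Cut}_o^{\mathrm{CL}}}
\def\hc{h_{\mathrm{cut}}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\title{An elementary proof of the characterization of GM-groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\bf Abstract.}
H.-Q. Li and Y. Zhang characterized a class of step-two Carnot groups, the GM-groups, by the squared Carnot-Carath\'eodory distance, the cut locus, the classical cut locus and the optimal synthesis. We give a short proof of these characterizations. It rests on the observation that Li's reference function is the Lagrange dual function of the minimization problem defining the squared distance. Completing a square and Wirtinger's inequality then replace the heat kernel, Varadhan's formula, Loewner's theorem and the perturbation theory of eigenprojections. We also find that a step-two group is a GM-group exactly when the squared distance is convex in the variable of the second layer.

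\section{Introduction}

The geodesics of a step-two Carnot group can be written down explicitly, but it is hard to decide which of them are shortest. This problem goes back to Gaveau \cite{G77} and Brockett \cite{B82}. For Heisenberg groups we refer to \cite{G77,BGG00}. Cut times were computed for groups of corank $2$ in \cite{BBG12} and for Reiter-Heisenberg groups in \cite{MM24}.

In \cite{Li}, Li attached to each point $g$ of a step-two group a concave \emph{reference function} $\phi(g;\cdot)$ on a bounded convex set $\OA$. He showed that its supremum is a lower bound for the squared distance $d(g)^2$ from the identity. The group is a \emph{GM-group} if $\phi(g;\cdot)$ has a nondegenerate critical point for a dense set of $g$. Li and Zhang \cite[Theorem~4, Corollaries~7 and~9]{LZ} proved that this happens if and only if the lower bound is always exact. They also gave equivalent conditions in terms of cut times and cut loci. These results are collected in Theorem~\ref{main} below.

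The proof in \cite{LZ}, whose approach is also that of the later note \cite{LZ2}, has two layers. The first is imported from \cite{Li}. There the concavity of $\phi$ comes from Loewner's theorem, the lower bound from the heat kernel and Varadhan's formula, and the uniqueness of shortest geodesics from the proximal calculus of \cite{RT05}. The second layer locates the covectors of all shortest geodesics. They are first placed in a compact set by approximation from smooth points \cite[Theorem~3]{LZ}. For the classical cut locus, the approximation is then followed up to $\partial\OA$ by means of eigenprojections \cite[Theorem~5]{LZ}.

Our purpose is to replace both layers by one formula. The number $d(g)^2$ is the minimum of a quadratic energy under linear and quadratic constraints. We show that $\phi(g;\theta)$ is the minimum of the Lagrangian in which the quadratic constraints are given the multiplier $\theta$; see \eqref{dual}. Concavity and the lower bound are then immediate. Moreover, when the lower bound is exact, every shortest geodesic minimizes the same Lagrangian, and this gives its covector directly.

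No result of \cite{Li,LZ} is assumed. From sub-Riemannian geometry we need the existence and normality of shortest geodesics, and the classical description of the smooth points of the distance. The latter is also used in \cite{LZ}, and we include a proof of it.

The tools themselves are old. The use of Wirtinger's inequality is Hurwitz's approach to the isoperimetric problem, which Haj\l asz and Zimmerman \cite{HZ15} applied to geodesics of Heisenberg groups. The quadratic forms below were studied on loops by Agrachev, Gentile and Lerario \cite{AGL15}; see also \cite{BHY} for a recent use of Fourier series in distance formulas. The interpretation of the phase of the heat kernel as an action comes from \cite{G77,BGG00}, and Lagrange duality is standard \cite[Chapter~5]{BV04}. From \cite{LZ} we keep two ideas: the use of an analytic Jacobian to obtain density, and following a geodesic until its covector reaches $\partial\OA$.

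Section~\ref{s2} fixes the notation and states the results, which are proved in Section~\ref{s3}. Appendix~A treats the smooth points. The examples in \cite{LZ} and its study of the group $N_{3,2}$ are not revisited here.

\section{Preliminaries and main results}\label{s2}

\subsection{Step-two Carnot groups}

Fix linearly independent real skew-symmetric $q\times q$ matrices $U^{(1)},\dots,U^{(m)}$, $m\ge1$, and write $\langle\U x,x'\rangle:=(\langle U^{(j)}x,x'\rangle)_{1\le j\le m}$. Our group is $\G=\R^q\times\R^m$, with identity $o=(0,0)$ and product
\[
(x,t)\cdot(x',t')=\Big(x+x',\ t+t'+\tfrac12\langle\U x,x'\rangle\Big).
\]
For $\theta\in\R^m$ put $\wU(\theta):=\sum_j\theta_jU^{(j)}$ and $U(\theta):=i\,\wU(\theta)$. The operator norm $\|U(\theta)\|$ is a norm on $\R^m$.

\subsection{Geodesics, cut time and cut locus}

Let $H:=L^2([0,1];\R^q)$, with scalar product $\langle\cdot,\cdot\rangle_2$ and norm $\|\cdot\|_2$. The horizontal curve from $o$ with control $u\in H$ ends at
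\[
E(u):=(x_u(1),T(u)),\qquad x_u(s):=\int_0^su,\qquad T(u):=\frac12\int_0^1\langle\U x_u,u\rangle .
\]
The Carnot-Carath\'eodory distance from $o$ to $g$ is $d(g)=\inf\{\|u\|_2;\ E(u)=g\}$. A control attaining this infimum is a \emph{minimizer for $g$}. Minimizers are the controls of shortest geodesics run at constant speed.

For $p=(\zeta,\theta)\in\R^q\times\R^m$, the function $u_p(s):=e^{2s\wU(\theta)}\zeta$ is the unique solution of
\begin{equation}\label{ode}
u=\zeta+2\,\wU(\theta)\,x_u .
\end{equation}
It is the control of the \emph{normal geodesic} $\gamma(\zeta,2\theta;\cdot)$, which is real analytic on $[0,+\infty)$ and has speed $|\zeta|$. We call $p$ a covector of this geodesic; note the factor $2$. The map $\Ex(p):=E(u_p)$ is real analytic, and $\gamma(\zeta,2\theta;s)=\Ex(sp)$.

We take the following standard facts for granted (see \cite{ABB20}, and \cite[Theorem~2.22]{R14} for the last assertion):
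\begin{quote}
\emph{The function $d$ is finite and continuous. Every $g\in\G$ has a minimizer. Every minimizer is of the form $u_p$.}
\end{quote}

We say that $p$ is \emph{minimizing} if $u_p$ is a minimizer for $\Ex(p)$. In that case $sp$ is minimizing for $0<s<1$. By \eqref{ode}, the covectors $p'$ with $u_{p'}=u_p$ form an affine subspace of $\{\zeta\}\times\R^m$. If this subspace is a point, $p$ and its geodesic are \emph{strictly normal}; otherwise they are \emph{abnormal}. Since $\Ex$ is constant on the subspace, regular points of $\Ex$ are strictly normal. By analyticity, if $p$ is strictly normal then so is $sp$ for all $s>0$.

The geodesic $\gamma=\gamma(\zeta,\tau;\cdot)$ is \emph{arclength parametrized} if $|\zeta|=1$. Its \emph{cut time} is then
\[
\hc:=\sup\{s>0;\ \gamma|_{[0,s]}\text{ is shortest}\}.
\]
The \emph{classical cut locus} $\CL$ consists of all the points $\gamma(\hc)$ with $\hc<+\infty$. Let $\cS$ be the open set of points near which $d^2$ is $C^\infty$. The \emph{cut locus} is $\Cut:=\cS^c$. Finally, set
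\[
\cD:=\{p;\ p\text{ is strictly normal and $sp$ is minimizing for some }s>1\}.
\]

The next lemma is the step-two case of general results from \cite{RT05,A09} and \cite[Theorem~8.72 and \S\,11.1]{ABB20}. A direct proof is given in Appendix~A.

\begin{lemma}\label{smooth}
The set $\cS$ is dense, and $\Ex$ is a bijection from $\cD$ onto $\cS$. Each $p=(\zeta,\theta)\in\cD$ is a regular point of $\Ex$, $u_p$ is the only minimizer for $g=\Ex(p)$, and $\theta=\frac14\nabla_t\,d(g)^2$.
\end{lemma}

\subsection{The reference function}

Following \cite{Li}, let $\OA:=\{\theta\in\R^m;\ \|U(\theta)\|<\pi\}$ and
\[
\phi(g;\theta):=\langle U(\theta)\cot U(\theta)\,x,\,x\rangle+4\,t\cdot\theta,\qquad g=(x,t)\in\G,\quad\theta\in\OA .
\]
This function is smooth, because $z\cot z$ is even and holomorphic for $|z|<\pi$. Define
\begin{align*}
\MM&:=\{g;\ \phi(g;\cdot)\text{ has a critical point in }\OA\},\\
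\M&:=\{g;\ \phi(g;\cdot)\text{ has a nondegenerate critical point in }\OA\},\\
\mathfrak R&:=\overline{\mathcal R},\quad\text{where }\ \mathcal R:=\{\tfrac14\nabla_t\,d(g)^2;\ g\in\cS\}.
\end{align*}
The set $\mathfrak R$ is the \emph{global reference set}. The group $\G$ is a \emph{GM-group} if $\overline\M=\G$.

\subsection{Main results}

Throughout, $2\pi/0:=+\infty$.

\begin{theorem}[Li-Zhang]\label{main}
For a step-two Carnot group $\G$, the following conditions are equivalent:
\begin{enumerate}[\upshape(i)]
\item $\G$ is a GM-group;
\item $\MM$ is dense in $\G$;
\item $d(g)^2=\sup_{\theta\in\OA}\phi(g;\theta)$ for every $g\in\G$;
\item $\mathfrak R=\overline{\OA}$;
\item every strictly normal geodesic $\gamma(\zeta,\tau;\cdot)$ with $|\zeta|=1$ has cut time $2\pi/\|U(\tau)\|$;
\item $\Cut^c\cap\partial\M=\emptyset$;
\item $\Cut=\partial\M$;
\item every geodesic $\gamma(\zeta,\tau;\cdot)$ with $|\zeta|=1$ has cut time
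\[
\max\big\{2\pi/\|U(\sigma)\|;\ \gamma(\zeta,\sigma;\cdot)=\gamma(\zeta,\tau;\cdot)\big\};
\]
\item $\CL=\MM^c$.
\end{enumerate}
\end{theorem}

Conditions (i)--(vi) are those of \cite[Theorem~4]{LZ}, and (vii)--(ix) come from its Corollaries~7 and~9. The maximum in (viii) exists because $\sigma$ runs over an affine subspace.

We deduce Theorem~\ref{main} from a statement about a single point of an arbitrary step-two group.

\begin{theorem}\label{point}
For each $g\in\G$, the following conditions are equivalent:
\begin{enumerate}[\upshape(a)]
\item $g\in\overline\M$;
\item $g$ lies in the closure of $\MM$;
\item $d(g)^2=\sup_{\theta\in\OA}\phi(g;\theta)$;
\item every minimizer for $g$ equals $u_p$ for some $p\in\R^q\times\overline{\OA}$.
\end{enumerate}
\end{theorem}

The equivalence of (a) and (b) is \cite[Proposition~4]{LZ}, and (b)$\,\Rightarrow\,$(c) is in \cite{Li}. The implication (c)$\,\Rightarrow\,$(d) takes the place of \cite[Theorems~3 and~5]{LZ}. The same argument gives one more characterization, which does not mention $\phi$.

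\begin{corollary}\label{convex}
$\G$ is a GM-group if and only if $t\mapsto d(x,t)^2$ is convex for every $x\in\R^q$.
\end{corollary}

\section{Proof of main results}\label{s3}

\subsection{Completing the square}

For $x\in\R^q$ let $H_x:=\{v\in H;\ x_v(1)=x\}$, a translate of the subspace $H_0$. Consider the quadratic form
\[
Q_\theta(v):=\|v\|_2^2-4\,\theta\cdot T(v)=\langle v-2\,\wU(\theta)x_v,\ v\rangle_2 .
\]

\begin{lemma}\label{square}
Let $\theta\in\R^m$ and $x\in\R^q$.
\begin{enumerate}[\upshape(1)]
\item A control $u\in H_x$ is a critical point of $Q_\theta|_{H_x}$ if and only if $u=u_{(\zeta,\theta)}$ for some $\zeta$. In that case
\[
Q_\theta(u)=\langle\zeta,x\rangle,\qquad Q_\theta(v)=Q_\theta(u)+Q_\theta(v-u)\quad\text{for all }v\in H_x .
\]
\item $Q_\theta(w)\ge\big(1-\|U(\theta)\|/\pi\big)\,\|w\|_2^2$ for all $w\in H_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $w\in H_0$, integration by parts and skew-symmetry give $\langle\wU(\theta)x_w,u\rangle_2=\langle\wU(\theta)x_u,w\rangle_2$. Hence
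\begin{equation}\label{expand}
Q_\theta(u+w)=Q_\theta(u)+2\,\langle u-2\,\wU(\theta)x_u,\ w\rangle_2+Q_\theta(w),\qquad u\in H,\ w\in H_0 .
\end{equation}
The middle term vanishes for all $w\in H_0$ exactly when $u-2\,\wU(\theta)x_u$ is a constant $\zeta$. This is \eqref{ode}, and then $Q_\theta(u)=\langle\zeta,u\rangle_2=\langle\zeta,x\rangle$. Thus (1) holds.

If $w\in H_0$, then $x_w$ is a closed curve. Let $c$ be its mean. Wirtinger's inequality states that $\|x_w-c\|_2\le\|w\|_2/(2\pi)$. Therefore
\[
2\,\langle\wU(\theta)x_w,w\rangle_2=2\,\langle\wU(\theta)(x_w-c),w\rangle_2\le\frac{\|U(\theta)\|}{\pi}\,\|w\|_2^2 ,
\]
which is (2).
\end{proof}

\subsection{The reference function as a minimum}

For $g=(x,t)$, $v\in H_x$ and $\theta\in\R^m$, introduce the Lagrangian
\[
L_g(v,\theta):=\|v\|_2^2+4\,\theta\cdot(t-T(v))=Q_\theta(v)+4\,t\cdot\theta .
\]
It is affine in $\theta$, and it equals $\|v\|_2^2$ when $E(v)=g$. Also set
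\[
\cD_0:=\{p\in\R^q\times\OA;\ p\text{ is strictly normal}\}.
\]

\begin{lemma}\label{ref}
\begin{enumerate}[\upshape(1)]
\item For $g=(x,t)$ and $\theta\in\OA$,
\begin{equation}\label{dual}
\phi(g;\theta)=\min_{v\in H_x}L_g(v,\theta).
\end{equation}
In particular, $\phi(g;\cdot)$ is concave and is at most $d(g)^2$.
\item If $p\in\R^q\times\OA$, then $u_p$ is the only minimizer for $\Ex(p)$.
\item $\MM=\Ex(\R^q\times\OA)$ and $\M=\Ex(\cD_0)$. Moreover $\cD_0\subseteq\cD$, and $\cD_0$ is dense in $\R^q\times\OA$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $p=(\zeta,\theta)$ with $\theta\in\OA$, and write $U=U(\theta)$, $\wU=\wU(\theta)$. Then $u_p\in H_x$ if and only if
\begin{equation}\label{xz}
x=\frac{\sin U}{U}\,e^{\wU}\zeta,\qquad\text{that is,}\qquad\zeta=(U\cot U-\wU)\,x .
\end{equation}
So $(x,\theta)$ is a smooth coordinate system for $p\in\R^q\times\OA$. By Lemma~\ref{square}, $u_p$ is the unique minimum point of $Q_\theta$ on $H_x$, and the minimum is $\langle\zeta,x\rangle=\langle U\cot U\,x,x\rangle$. This proves (1). It also proves (2), since $Q_\theta(v)-\|v\|_2^2$ depends only on $E(v)$.

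By \eqref{dual}, the affine function $L_g(u_p,\cdot)$ lies above $\phi(g;\cdot)$ and touches it at $\theta$. Their gradients therefore agree there:
\[
\nabla_\theta\phi(g;\theta)=4\,\big(t-T(u_p)\big).
\]
Thus $\theta$ is a critical point of $\phi(g;\cdot)$ if and only if $g=\Ex(p)$. The same identity shows that, in the coordinates $(x,\theta)$, the Jacobian of $\Ex(p)=(x,T(u_p))$ is $\det(-\frac14\mathrm{Hess}_\theta\,\phi)$. Hence $\MM=\Ex(\R^q\times\OA)$, and $\M$ is the image of the set of regular points of $\Ex$ in $\R^q\times\OA$.

This set of regular points is $\cD_0$. Indeed, regular points are strictly normal. Conversely, $\cD_0\subseteq\cD$ by (2) and the openness of $\OA$, and $\cD$ consists of regular points by Lemma~\ref{smooth}. Finally, the Jacobian of $\Ex$ is real analytic on $\R^q\times\R^m$ and does not vanish on the nonempty set $\cD$. So the regular points are dense.
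\end{proof}

\subsection{Proof of Theorem \ref{point}}

Write $g=(x,t)$. The implication (a)$\,\Rightarrow\,$(b) is trivial.

\medskip
(b)$\,\Rightarrow\,$(c). Take $p_j=(\zeta_j,\theta_j)\in\R^q\times\OA$ with $\Ex(p_j)\to g$. By Lemma~\ref{ref}(2), $|\zeta_j|=d(\Ex(p_j))\to d(g)$. A subsequence therefore converges to some $p=(\zeta,\theta)$ with $\theta\in\overline{\OA}$, $\Ex(p)=g$ and $|\zeta|=d(g)$. By Lemma~\ref{square}, $L_g(v,\theta)\ge L_g(u_p,\theta)=d(g)^2$ for all $v\in H_x$. For $0<r<1$ it follows that
\[
L_g(v,r\theta)=r\,L_g(v,\theta)+(1-r)\,\|v\|_2^2\ge r\,d(g)^2 .
\]
Since $r\theta\in\OA$, Lemma~\ref{ref}(1) gives $r\,d(g)^2\le\phi(g;r\theta)\le\sup_{\OA}\phi(g;\cdot)\le d(g)^2$. Let $r\to1$.

\medskip
(c)$\,\Rightarrow\,$(d). Choose $\theta_j\in\OA$ with $\phi(g;\theta_j)\to d(g)^2$ and $\theta_j\to\theta\in\overline{\OA}$. By \eqref{dual}, $L_g(v,\theta_j)\ge\phi(g;\theta_j)$, so in the limit
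\begin{equation}\label{saddle}
L_g(v,\theta)\ge d(g)^2\qquad\text{for all }v\in H_x .
\end{equation}
Every minimizer $u$ for $g$ gives equality in \eqref{saddle}. Hence $u$ minimizes $Q_\theta$ on $H_x$, and $u=u_{(\zeta,\theta)}$ for some $\zeta$ by Lemma~\ref{square}(1).

\medskip
(d)$\,\Rightarrow\,$(a). We have $g=\Ex(p)$ with $p\in\R^q\times\overline{\OA}=\overline{\cD_0}$, and $\Ex(\cD_0)=\M$. \qed

\subsection{Proof of Theorem \ref{main}}

By Theorem~\ref{point}, each of (i), (ii) and (iii) is equivalent to
\begin{equation}
\text{every minimizer equals $u_p$ for some }p\in\R^q\times\overline{\OA}.\tag{P}
\end{equation}
The other conditions will be compared with (P) or with
\begin{equation}
\cD=\cD_0 .\tag{D}
\end{equation}

(P)$\,\Rightarrow\,$(viii). Let $\gamma=\gamma(\zeta,\tau;\cdot)$ with $|\zeta|=1$, and let $h$ be the maximum in (viii). The covectors of the arc $\gamma|_{[0,s]}$, rescaled to $[0,1]$, are the $(s\zeta,s\sigma/2)$ with $\gamma(\zeta,\sigma;\cdot)=\gamma$. One of them lies in $\R^q\times\OA$ if and only if $s<h$. One of them lies in $\R^q\times\overline{\OA}$ if and only if $s\le h$. So Lemma~\ref{ref}(2) gives $\hc\ge h$, and (P) gives $\hc\le h$.

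\medskip
(viii)$\,\Rightarrow\,$(v). For a strictly normal geodesic, the only admissible $\sigma$ is $\tau$.

\medskip
(v)$\,\Rightarrow\,$(D). A strictly normal covector has the form $(s\zeta,s\tau/2)$ with $|\zeta|=1$ and $s>0$. It belongs to $\cD$ if and only if $s<\hc$. It belongs to $\cD_0$ if and only if $s<2\pi/\|U(\tau)\|$.

\medskip
(D)$\,\Rightarrow\,$(i) and (vii). Applying $\Ex$ gives $\cS=\M$. Hence $\M$ is open and dense, and $\partial\M=\M^c=\Cut$.

\medskip
(vii)$\,\Rightarrow\,$(vi) is trivial.

\medskip
(vi)$\,\Rightarrow\,$(D). Suppose that $p=(\zeta,\theta)\in\cD\setminus\cD_0$, and put $r:=\pi/\|U(\theta)\|\le1$. Then $rp\in\cD\setminus\cD_0$, while $sp\in\cD_0$ for $0<s<r$. Since $\Ex$ is injective on $\cD$, the point $\Ex(rp)$ belongs to $\cS\setminus\M$. It is also a limit of points of $\M$. So it lies in $\Cut^c\cap\partial\M$.

\medskip
(D)$\,\Leftrightarrow\,$(iv). By Lemma~\ref{smooth}, $\mathcal R$ is the projection of $\cD$ to $\R^m$. If $\cD=\cD_0$, this projection is a dense subset of $\OA$ by Lemma~\ref{ref}(3). Conversely, assume (iv) and let $p=(\zeta,\theta)\in\cD$. Then $sp\in\cD$ for some $s>1$, so $s\theta\in\overline{\OA}$ and $\theta\in\OA$.

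\medskip
It remains to treat (ix). A point of $\cS\cup\MM$ has a unique minimizer $u_p$, and $p$ can be chosen so that $sp$ is minimizing for some $s>1$. This follows from Lemmas~\ref{smooth} and~\ref{ref}. Such a point is not a cut point, so on every step-two group
\begin{equation}\label{disj}
\CL\cap(\cS\cup\MM)=\emptyset .
\end{equation}

(ix)$\,\Rightarrow\,$(ii). By \eqref{disj}, $\MM$ contains the dense set $\cS$.

\medskip
(viii)$\,\Rightarrow\,$(ix). Let $g\notin\MM$, so that $g\ne o$. Write $g=\gamma(s)$ with $\gamma$ arclength parametrized and $s=d(g)\le\hc$. If $s<\hc$, then by (viii) the arc $\gamma|_{[0,s]}$ has a covector in $\R^q\times\OA$, and $g\in\MM$. Hence $s=\hc$ and $g\in\CL$. The opposite inclusion is contained in \eqref{disj}. \qed

\begin{remark}\upshape
In \cite{Li,LZ}, $\M$ is also described as the set of $g$ for which $\phi(g;\cdot)$ has exactly one maximum point in $\OA$. This follows from the proof of Lemma~\ref{ref}. For $g\in\MM$, the maximum points are the $\theta\in\OA$ such that $(\zeta,\theta)$ is a covector of the unique minimizer for $g$. There is only one of them exactly when that covector lies in $\cD_0$.
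\end{remark}

\subsection{Proof of Corollary \ref{convex}}

If (iii) holds, then $d(x,\cdot)^2$ is a supremum of affine functions. Conversely, assume convexity, fix $g=(x,t)$, and let $4\theta$ be a subgradient of $d(x,\cdot)^2$ at $t$. For $v\in H_x$,
\[
\|v\|_2^2\ge d(x,T(v))^2\ge d(g)^2+4\,\theta\cdot(T(v)-t),
\]
which is \eqref{saddle}. As before, every minimizer for $g$ minimizes $Q_\theta$ on $H_x$ and has the form $u_{(\zeta,\theta)}$. Lemma~\ref{square}(1) then gives $Q_\theta\ge0$ on $H_0$.

Suppose that $\lambda:=\|U(\theta)\|>\pi$. Put $\theta':=\pi\theta/\lambda$, and choose $z\in\R^q\setminus\{0\}$ with $U(\theta')^2z=\pi^2z$. The first formula of \eqref{xz} holds for every covector, and it shows that $w:=u_{(z,\theta')}$ belongs to $H_0$. By Lemma~\ref{square}(1), $Q_{\theta'}(w)=0$. Hence $Q_\theta(w)=(1-\lambda/\pi)\|w\|_2^2<0$, a contradiction. So $\theta\in\overline{\OA}$, and (P) holds. \qed

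\section{Appendix A: Proof of Lemma \ref{smooth}}

This is the classical argument, written in our coordinates. From Section~\ref{s3} it uses only Lemma~\ref{square}(1) and \eqref{expand}.

For $u\in H$, define a linear map $A_u:\R^q\times\R^m\to H$ by
\[
A_u(\zeta,\theta):=\zeta+2\,\wU(\theta)x_u .
\]
By \eqref{ode}, $u=u_p$ if and only if $u=A_up$. In particular, $p$ is strictly normal if and only if $A_{u_p}$ is injective. If $E(u)=(x,t)$, integration by parts gives
\begin{equation}\label{adj}
(\xi,2\theta)\cdot DE(u)\,w=\big\langle A_u(\xi-\wU(\theta)x,\ \theta),\ w\big\rangle_2,\qquad w\in H .
\end{equation}
Hence $\ker DE(u)=(\operatorname{im}A_u)^\perp$, and $DE(u)$ is onto if $A_u$ is injective.

\paragraph{Step 1. Points of $\cS$.}
For $g=(x,t)\in\cS$, write $\nabla d(g)^2=(2\xi,4\theta)$ and set $P(g):=(\xi-\wU(\theta)x,\theta)$. Let $u$ be a minimizer for $g$. The nonnegative function $v\mapsto\|v\|_2^2-d(E(v))^2$ vanishes at $u$, so its differential vanishes there. By \eqref{adj} this means $u=A_uP(g)$, that is, $u=u_{P(g)}$.

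Thus the minimizer is unique, and the smooth map $P$ satisfies $\Ex\circ P=\mathrm{id}_{\cS}$. Consequently $P(\cS)$ is an open set of minimizing regular points of $\Ex$. In particular $P(\cS)\subseteq\cD$.

\paragraph{Step 2. Points of $\cD$.}
Every element of $\cD$ can be written as $rp$, where $0<r<1$ and $p=(\zeta,\theta)$ is strictly normal and minimizing. Put $u:=u_p$ and $g:=\Ex(rp)$. We show that $g\in\cS$.

\emph{The only minimizer for $g$ is $u_{rp}$.} Rescale any minimizer for $g$ to $[0,r]$, and continue it by $u$ on $(r,1]$. The result is a minimizer for $\Ex(p)$, hence analytic. So it equals $u$.

\emph{The covector $rp$ is a regular point of $\Ex$.} Near $u$, the set $\{v;\ E(v)=E(u)\}$ is a submanifold with tangent space $V:=\ker DE(u)\subseteq H_0$. On this set, Lemma~\ref{square}(1) gives $Q_\theta(v-u)=\|v\|_2^2-\|u\|_2^2\ge0$. Hence $Q_\theta\ge0$ on $V$.

Suppose that $D\Ex(rp)\,p'=0$. Let $v_\varepsilon$ equal $u_{p+\varepsilon p'}$ on $[0,r]$ and $u$ on $(r,1]$, and put $w:=\partial_\varepsilon v_\varepsilon|_{\varepsilon=0}$. Since
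\[
E(v_\varepsilon)=\Ex(rp+\varepsilon rp')\cdot g^{-1}\cdot\Ex(p),
\]
we have $w\in V$. In particular, both $w$ and $x_w$ vanish on $(r,1]$. Put $z:=w-2\,\wU(\theta)x_w$. Differentiating \eqref{ode} shows that
\[
z=A_up'\ \text{ on }[0,r],\qquad z=0\ \text{ on }(r,1].
\]
Therefore $Q_\theta(w)=\langle z,w\rangle_2=\langle A_up',w\rangle_2=0$, and $w$ minimizes $Q_\theta$ on $V$. By \eqref{expand}, $z\in V^\perp=\operatorname{im}A_u$. All functions in $\operatorname{im}A_u$ are analytic. It follows first that $z=0$, and then that $A_up'=0$. So $p'=0$.

\emph{The function $d^2$ is smooth near $g$.} Let $p_j$ be minimizing covectors with $\Ex(p_j)\to g$, and put $u_j:=u_{p_j}$. Along a subsequence, $u_j\to\bar u$ weakly and $x_{u_j}\to x_{\bar u}$ uniformly. Then $E(\bar u)=g$ and $\|\bar u\|_2\le d(g)$, so $\bar u=u_{rp}$. The maps $A_{u_j}$ converge in norm to the injective map $A_{\bar u}$, and $A_{u_j}p_j=u_j$. Hence $(p_j)$ is bounded, and its only limit point is $rp$. Thus, near $g$, the minimizing covector is given by the smooth local inverse of $\Ex$ at $rp$. The function $d^2$ is the squared norm of its first component, so $g\in\cS$.

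By Step~1, $u_{P(g)}=u_{rp}$, and strict normality gives $P(g)=rp$. So $\Ex|_{\cD}$ and $P$ are inverse to each other.

\paragraph{Step 3. Density.}
By Sard's theorem, almost every $g$ is a regular value of $\Ex$. A minimizing covector $p$ with $\Ex(p)=g$ is then strictly normal. By Step~2, the points $\Ex(rp)$, $0<r<1$, belong to $\cS$, and they tend to $g$ as $r\to1$. \qed

\end{document}
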